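\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[a4paper, margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
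\newcommand{\la}{\lambda}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Critical compatible metrics in all dimensions]{On critical compatible metrics on contact manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37D20, 37D25, 53C25, 53C30, 53D10}

\begin{abstract}
We solve the Chern-Hamilton variational problem on closed contact manifolds of every dimension. A contact form admits a critical compatible metric if and only if it is K-contact or it is a quotient of the Liouville form on the unit tangent bundle of a negatively curved symmetric space (or on its universal cover). In the second case we find all the critical metrics. This was known in dimension $3$. We also prove that, for an arbitrary contact form, the infimum of the energy is $8$ times the integral of the sum of the squares of the positive Lyapunov exponents of the Reeb flow. As consequences, we answer a question of Hozoori, and we show that the generalized Chern-Hamilton conjecture holds for a contact structure exactly when it is defined by a K-contact form.
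\end{abstract}

\maketitle

\section{Introduction}

A contact form comes with a flow and a volume, but with no preferred Riemannian metric. It only singles out an infinite-dimensional family of metrics, and one would like to know when this family has a best element. The problem was put in variational form by Blair~\cite{blairI} and, in dimension $3$, by Chern and Hamilton~\cite{ch}. Throughout the article, $(M,\alpha)$ is a closed connected contact manifold of dimension $2n+1\geq3$, with contact distribution $\zeta=\ker\alpha$, Reeb field $R$ and Reeb flow $\Phi_t$. Contact forms and metrics are $C^\infty$.

\begin{definition}\label{defcomp}
A Riemannian metric $g$ on $M$ is \emph{compatible} with $\alpha$ if there is a $(1,1)$-tensor $\phi$ such that
\[
\phi^2=-I+\alpha\otimes R\,,\qquad g(R,\cdot)=\alpha\,,\qquad g(X,\phi Y)=\tfrac12 d\alpha(X,Y)\,.
\]
It is \emph{K-contact} if in addition $\cL_Rg=0$. The form $\alpha$ is called K-contact if it admits such a metric.
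\end{definition}

These are the associated metrics of~\cite{blair}, and for $n=1$ the definition amounts to $\abs{\alpha}_g=1$ and $\ast d\alpha=2\alpha$. All of them have the volume form $\Omega:=\frac{1}{2^nn!}\,\alpha\wedge(d\alpha)^n$, and we write $\Vol(M)=\int_M\Omega$. On the space $\Mm(\alpha)$ of compatible metrics, the \emph{Chern-Hamilton energy functional} is
\begin{equation}\label{energy}
E(g)=\int_M\abs{\cL_Rg}_g^2\,\Omega\,,
\end{equation}
and its critical points are the \emph{critical compatible metrics}. Tanno~\cite{tan} found the Euler-Lagrange equation in any dimension, and Deng~\cite{deng} showed that its solutions are minima. K-contact metrics are obviously critical. So is the standard metric on the unit tangent bundle of a manifold of constant curvature $-1$, by a result of Blair~\cite{blairIII}.

The existence problem is well understood in dimension $3$. Rukimbira~\cite{ruk} settled the original conjecture of Chern and Hamilton, which concerns Reeb flows that define a Seifert fibration, and Perrone~\cite{perr} related critical metrics to conformally Anosov flows. Then Mitsumatsu, Peralta-Salas and Slobodeanu~\cite{mps}, and independently Hozoori~\cite{hozo2}, proved that a closed contact $3$-manifold has a critical compatible metric if and only if it is Sasakian or its Reeb flow is an algebraic Anosov flow modeled on $\widetilde{SL}(2,\RR)$. A cosymplectic analogue, again in dimension $3$, is given in~\cite{dgmp}.

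We know of no classification in higher dimensions, and two difficulties appear there. First, the eigenvalues of $\cL_Rg$ are still first integrals of $R$, but their level sets are no longer tori, so the argument of~\cite{mps} for their constancy does not apply. Second, $\cL_Rg$ may be nonzero and yet degenerate on $\zeta$, in which case the Reeb flow would only be partially hyperbolic. We show that the eigenvalues are always constant and that the degenerate case never occurs. This leads to a classification in all dimensions, with the following models.

\begin{definition}\label{defalg}
Let $N$ be an $(n+1)$-dimensional symmetric space of negative curvature, that is, a real, complex or quaternionic hyperbolic space or the Cayley hyperbolic plane, with any scaling of the metric. Let $\alpha_N$ be the Liouville form on the unit tangent bundle $SN$, whose Reeb flow is the geodesic flow, and let $\widetilde{SN}$ be the universal cover of $SN$. We say that $(M,\alpha)$ is \emph{algebraic Anosov, modeled on $N$}, if there is a covering $\widetilde{SN}\to M$ which pulls $\alpha$ back to the lift of $\alpha_N$, and whose deck transformations are lifts of isometries of $N$.
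\end{definition}

\begin{theorem}\label{T.main}
A closed connected contact manifold $(M,\alpha)$ of any dimension $2n+1\geq3$ admits a critical compatible metric if and only if:
\begin{itemize}
\item it is K-contact, or
\item it is algebraic Anosov, modeled on a symmetric space $N$ of negative curvature.
\end{itemize}
In the first case the critical metrics are the K-contact ones. In the second case every critical metric $g$ is locally homogeneous and satisfies $\abs{\cL_Rg}_g^2=-8\Ric_N(v,v)$, where $v$ is any unit vector of $N$. These metrics form a one-parameter family if $N$ has constant curvature, and a two-parameter family otherwise. In both cases every critical metric is a global minimizer of $E$.
\end{theorem}

\begin{remark}\label{detailsMain}
For $n=1$, K-contact metrics are Sasakian and $\widetilde{SN}=\widetilde{SL}(2,\RR)$, so we recover the classification of~\cite{mps,hozo2}. For $n\geq2$ the manifold $SN\cong\mathbb S^n\times\RR^{n+1}$ is simply connected. The second alternative then says that $M$ is the quotient of $SN$ by a discrete cocompact group of isometries of $N$ acting freely on $SN$. By Selberg's lemma, $M$ is finitely covered by the unit tangent bundle of a closed locally symmetric manifold. Models of non-constant curvature occur in dimensions $7,11,15,\dots$
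\end{remark}

Since minimizers are so rare, it is natural to ask for the value of the infimum. For Anosov Reeb flows in dimension $3$, Hozoori~\cite[Theorem 1.4]{hozo2} proved that, in our normalization,
\begin{equation}\label{hozformula}
\inf_{\Mm(\alpha)}E=8\,h_\Omega^2\Vol(M)\,,
\end{equation}
where $h_\Omega$ is the entropy of $\Phi_1$ with respect to the normalized volume. He asked whether~\eqref{hozformula} holds on every contact $3$-manifold~\cite[Question 1.5]{hozo2}. Our second theorem computes the infimum with no assumption on the dimension or on the dynamics. The flow is symplectic on $\zeta$, so its Lyapunov exponents on $\zeta$, which exist almost everywhere, can be written as $\pm\chi_1,\dots,\pm\chi_n$ with $\chi_1\geq\dots\geq\chi_n\geq0$.

\begin{theorem}\label{T.inf}
For every closed contact manifold $(M,\alpha)$ of dimension $2n+1$,
\[
\inf_{g\in\Mm(\alpha)}E(g)=8\int_M\big(\chi_1^2+\dots+\chi_n^2\big)\,\Omega\,.
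\]
\end{theorem}

It follows that~\eqref{hozformula} holds on a contact $3$-manifold exactly when $\chi_1$ is almost everywhere constant, and we give an example on $\mathbb S^3$ where it fails. We also obtain a complete answer to the generalized Chern-Hamilton conjecture of~\cite{hozo}, in which only the contact structure is fixed. This conjecture was disproved in~\cite{mps,hozo2}. We show that, in any dimension, it holds precisely for the contact structures defined by a K-contact form.

Some of our tools come from earlier work. Once the Reeb flow is known to be Anosov with a smooth splitting, the theorem of Benoist, Foulon and Labourie~\cite{bfl} identifies it up to finite covers and a time change. We give a direct argument instead, because it yields the exact model and all the critical metrics. It uses an invariant connection of the kind introduced by Kanai~\cite{kanai} and used in~\cite{bfl}. The idea of comparing $d\alpha$ with the curvature of the determinant of an unstable bundle also comes from~\cite{bfl}; here it serves to exclude a center bundle. The upper bound in Theorem~\ref{T.inf} is a smooth version of the barycenter construction of Bochi and Navas~\cite{bn} for cocycles of isometries; see also~\cite{kawan}.

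Section~\ref{S.prelim} contains the preliminary lemmas. Theorems~\ref{T.main} and~\ref{T.inf} are proved in Sections~\ref{S.proof} and~\ref{S.inf}, respectively, and the applications are collected in Section~\ref{S.appli}.

\section{Preliminary results}\label{S.prelim}

In this section we write the Euler-Lagrange equation in dynamical terms and derive a vanishing lemma for invariant tensors.

A compatible metric is determined by its restriction to $\zeta$. This restriction is a section of a bundle $\cZ\to M$, whose fibre $\cZ_x\cong Sp(2n,\RR)/U(n)$ consists of the inner products $q$ on $\zeta_x$ such that $\frac12d\alpha=q(\cdot,\phi\,\cdot)$ for a complex structure $\phi$. We endow $\cZ_x$ with the Riemannian metric $\norm{\dot q}^2=\tr\big((q^{-1}\dot q)^2\big)$. It is a symmetric space of noncompact type, hence complete, simply connected and of nonpositive curvature. Linear symplectic isomorphisms induce isometries between the fibres.

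Given $g\in\Mm(\alpha)$, call a $(1,1)$-tensor $B$ \emph{admissible} if $BR=0$, $B$ is $g$-symmetric, and $d\alpha(B\cdot,\cdot)+d\alpha(\cdot,B\cdot)=0$. For symmetric $B$, the last condition is equivalent to $B\phi+\phi B=0$. The geodesics of $\cZ_x$ starting at $g_x$ are the curves $s\mapsto g_x(e^{sB}\cdot,\cdot)$ with $B$ admissible. In particular, the tangent vectors to $\Mm(\alpha)$ at $g$ are the tensors $g(B\cdot,\cdot)$ with $B$ admissible. Since $\Phi_t^*g$ is a curve in $\Mm(\alpha)$, the formula
\[
\cL_Rg=2g(A\cdot,\cdot)
\]
defines an admissible tensor $A$, and $\abs{\cL_Rg}^2_g=4\tr A^2$. In the notation of~\cite{blair,mps} we have $A=h\phi$, where $h=\frac12\cL_R\phi$. The next lemma is a reformulation of Tanno's equation $\nabla_Rh=2h\phi$ from~\cite{tan}.

\begin{lemma}\label{L.EL}
A compatible metric $g$ is critical if and only if $\cL_RA=0$. In this case
\begin{equation}\label{pullback}
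\Phi_t^*g=g(e^{2tA}\cdot,\cdot)\qquad\text{for all }t\in\RR\,.
\end{equation}
\end{lemma}

\begin{proof}
In flow-box coordinates, $\cL_R$ acts on matrices as the derivative $'$ along $R$, and $2A=g^{-1}g'$. A variation $\delta g=gB$ gives $\delta(2A)=[2A,B]+B'$, and hence $\delta(4\tr A^2)=4\tr(AB')$. As $R$ preserves $\Omega$, we can integrate by parts to get
\[
\delta E=-4\int_M\tr\big((\cL_RA)B\big)\,\Omega\,.
\]
The tensor $\cL_RA$ is itself admissible. Indeed, $R$ and $d\alpha$ are invariant under the flow, and differentiating the symmetric tensor $g(A\cdot,\cdot)$ shows that $2A^2+\cL_RA$ is symmetric. The choice $B=\cL_RA$ proves the first claim. If $\cL_RA=0$, then $\frac{d}{dt}\Phi_t^*g=2(\Phi_t^*g)(A\cdot,\cdot)$, and this integrates to~\eqref{pullback}.
\end{proof}

For the rest of this section $g$ is critical. The number of distinct eigenvalues of $A$ is bounded and lower semicontinuous, so it is locally constant on an open dense set, which is invariant under the flow. Let $W$ be a connected component of this set. On $W$ the eigenvalues form a finite set $\Sigma$ of smooth functions with pairwise distinct values, and there is a smooth orthogonal splitting
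\[
TW=\bigoplus_{\la\in\Sigma}V_\la\,,\qquad V_\la=\ker(A-\la I)\,,
\]
with projections $\pi_\la$. Because $AR=0$ and $A\phi=-\phi A$, the zero function belongs to $\Sigma$, we have $R\in V_0$, and $\phi V_\la=V_{-\la}$ for $\la\neq0$. By Lemma~\ref{L.EL}, each $\la$ is a first integral of $R$, each $V_\la$ is invariant, and
\begin{equation}\label{rates}
\abs{d\Phi_t(X)}=e^{\la t}\abs{X}\qquad\text{for }X\in V_\la\,.
\end{equation}
We say that a tensor field $S$ has \emph{weight} $w\in\RR$ if $\Phi_t^*S=e^{wt}S$ for all $t$. Thus the invariant tensors are those of weight $0$.

\begin{lemma}\label{L.weights}
Let $S$ be a continuous tensor field of weight $w$ on $W$, and let $X_i\in V_{\la_i}$, $1\leq i\leq r$, be vectors at $x\in W$.
\begin{itemize}
\item[(i)] If $S$ is of type $(0,r)$, then $S(X_1,\dots,X_r)=0$ unless $\la_1+\dots+\la_r=w$ at $x$.
\item[(ii)] If $S$ is of type $(1,r)$, then $\pi_\kappa S(X_1,\dots,X_r)=0$ unless $\la_1+\dots+\la_r-\kappa=w$ at $x$.
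\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be the norm of the component of $S$ under consideration, and put $u=w+\kappa-\sum\la_i$, with $\kappa=0$ in case (i). By~\eqref{rates}, $f(\Phi_tx)=e^{tu(x)}f(x)$. Suppose that $x$ is recurrent, that is, $\Phi_{t_j}x\to x$ for some $t_j\to+\infty$. Then $e^{t_ju(x)}f(x)\to f(x)$, so $f(x)u(x)=0$. The flow preserves the finite volume $\Omega$, so recurrent points are dense by the Poincar\'e recurrence theorem. Hence $fu\equiv0$.
\end{proof}

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

The proof has three parts. In Section~\ref{SS.dir} we show that a critical metric is K-contact unless $(M,\alpha)$ is algebraic Anosov. In Section~\ref{SS.conv} we construct a critical metric on each algebraic model. In Section~\ref{SS.min} we find all the critical metrics and check that they are minimizers.

\subsection{Necessary conditions for the existence of critical compatible metrics}\label{SS.dir}

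Let $g$ be a critical compatible metric. The first two lemmas rely on the same auxiliary $1$-form. Fix a component $W$ as above and a nonzero $\la\in\Sigma$. Let $m$ be the rank of $V_\la$, and let $V'$ be the sum of the other eigenbundles. For a local orthonormal frame $Y_1,\dots,Y_m$ of $V_\la$, let $\nu$ be the $m$-form determined by
\[
\nu(Y_1,\dots,Y_m)=1\,,\qquad i_X\nu=0\quad\text{for }X\in V'\,.
\]
It depends on the frame only through a sign. Therefore the conditions
\begin{equation}\label{beta}
\beta(X)=d\nu(X,Y_1,\dots,Y_m)\quad\text{for }X\in V'\,,\qquad \beta|_{V_\la}=0\,,
\end{equation}
define a smooth $1$-form $\beta$ on all of $W$. By~\eqref{rates} we have $\Phi_t^*\nu=\pm e^{m\la t}\nu$, and in particular $\beta(R)=m\la$.

\begin{lemma}\label{L.const}
The eigenvalues of $A$ are constant on $M$. Hence $W=M$, and $\beta$ is a globally defined invariant $1$-form.
\end{lemma}

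\begin{proof}
The form $d\la$ is invariant, so by Lemma~\ref{L.weights} it vanishes on $V_\mu$ for every $\mu\neq0$. It remains to consider $V_0$. Taking the exterior derivative of $\Phi_t^*\nu=\pm e^{m\la t}\nu$ gives
\[
\Phi_t^*d\nu=\pm e^{m\la t}\big(d\nu+mt\,d\la\wedge\nu\big)\,.
\]
We evaluate this on $(X,Y_1,\dots,Y_m)$ with $X\in V'$, and use that the vectors $e^{-\la t}d\Phi_t(Y_i)$ are orthonormal. The result is the identity
\begin{equation}\label{shear}
\Phi_t^*\beta=\beta+mt\,d\la
\end{equation}
on $V'$. It also holds on $V_\la$, where both sides vanish.

Now let $x\in W$ be recurrent, with $\Phi_{t_j}x\to x$ and $t_j\to+\infty$, and let $Z\in V_0$ be a unit vector at $x$. Then $d\Phi_t(Z)$ is a unit vector for all $t$, so~\eqref{shear} gives
\[
mt_j\abs{d\la(Z)}\leq\abs{\beta}(\Phi_{t_j}x)+\abs{\beta}(x)\,.
\]
The right hand side is bounded, and therefore $d\la(Z)=0$. By the density of recurrent points, $d\la=0$ on $W$.

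The coefficients of the characteristic polynomial of $A$ are smooth functions on $M$, and we have shown that their differentials vanish on a dense set. They are thus constant, because $M$ is connected. The invariance of $\beta$ follows from~\eqref{shear}.
\end{proof}

If $A=0$, then $g$ is K-contact. We assume $A\neq0$ for the rest of Section~\ref{SS.dir}. The next lemma is the key step, and it is where the exactness of the transverse symplectic form is used.

\begin{lemma}\label{L.center}
We have $V_0=\RR R$. In particular, the Reeb flow is Anosov, with smooth stable and unstable bundles.
\end{lemma}

\begin{proof}
Fix a nonzero $\la\in\Sigma$ and consider the form $\beta$ of~\eqref{beta}. We first prove that
\begin{equation}\label{kernel}
i_Zd\beta=0\qquad\text{for all }Z\in V_0\,.
\end{equation}
Since $d\beta$ is invariant, Lemma~\ref{L.weights} gives $d\beta(V_0,V_\mu)=0$ for $\mu\neq0$. So we only need to show that $d\beta$ vanishes on $V_0\times V_0$.

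Let $\mu,\kappa\in\Sigma$ with $\kappa\notin\{0,\mu\}$. For sections $Z$ of $V_0$ and $X$ of $V_\mu$, the expression $\pi_\kappa[Z,X]$ is $C^\infty(M)$-bilinear. It defines an invariant tensor, which vanishes by Lemma~\ref{L.weights} because $\kappa\neq0+\mu$. Thus $[V_0,V_\mu]\subset V_0+V_\mu$ for every $\mu\in\Sigma$. In particular,
\[
[V_0,V_0]\subset V_0\,,\qquad [V_0,V']\subset V'\,.
\]
For sections $Z$ of $V_0$ and $X$ of $V'$, we deduce that $i_X\cL_Z\nu=\cL_Zi_X\nu-i_{[Z,X]}\nu=0$. So $\cL_Z\nu=i_Zd\nu$ is a multiple of $\nu$, and by~\eqref{beta},
\[
\cL_Z\nu=\beta(Z)\,\nu\,.
\]
If $Z'$ is another section of $V_0$, this applies to $Z$, $Z'$ and $[Z,Z']$. The identity $\cL_{[Z,Z']}\nu=[\cL_Z,\cL_{Z'}]\nu$ then reads $\beta([Z,Z'])=Z(\beta(Z'))-Z'(\beta(Z))$, that is, $d\beta(Z,Z')=0$. This proves~\eqref{kernel}.

Set $\gamma:=\beta/(m\la)$ and $\eta:=\alpha-\gamma$, so that $\eta(R)=0$ and $i_Rd\gamma=0$. For $0\leq k\leq n-1$, Stokes' theorem gives
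\[
\int_M\alpha\wedge(d\alpha-d\gamma)\wedge(d\alpha)^{n-k-1}\wedge(d\gamma)^k=\int_M\eta\wedge(d\alpha)^{n-k}\wedge(d\gamma)^k\,.
\]
The integrand on the right is a top degree form whose contraction with $R$ is zero, so it vanishes identically. Adding these identities over $k$, we obtain
\[
\int_M\alpha\wedge(d\gamma)^n=\int_M\alpha\wedge(d\alpha)^n\neq0\,.
\]
Hence $d\gamma$ has rank $2n$ at some point. By~\eqref{kernel}, the bundle $V_0$ has rank $1$. The Anosov property now follows from~\eqref{rates}.
\end{proof}

\begin{remark}
Lemma~\ref{L.center} has no cosymplectic counterpart. Take the product of a flat symplectic $2$-torus with one of the hyperbolic mapping tori of~\cite{dgmp}, endowed with its critical metric. The product metric satisfies $\cL_RA=0$ and $A\neq0$, but $\ker A$ has rank $3$.
\end{remark}

Let $\nabla$ be the Levi-Civita connection of $g$. We define a linear connection $D$ on $M$ by setting $DR=0$ and, for a section $Y$ of $V_\la$ with $\la\neq0$,
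\[
D_XY=\begin{cases}
[R,Y]+\la Y & \text{if } X=R\,,\\
\pi_\la[X,Y] & \text{if $X$ is a section of $V_\mu$, }\ \mu\neq0,\la\,,\\
\pi_\la\nabla_XY & \text{if $X$ is a section of $V_\la$}\,.
\end{cases}
\]
It preserves each $V_\la$. We denote its torsion and curvature by $\sT$ and $\sK$.

\begin{lemma}\label{L.conn}
Every smooth tensor field of type $(0,r)$ or $(1,r)$ that has a weight is $D$-parallel. In particular, $\alpha$, $g$, $A$, $\sT$ and $\sK$ are $D$-parallel. Moreover,
\begin{equation}\label{TK}
\sT(R,X)=AX\,,\qquad \sK(R,X)=0\,,\qquad \alpha(\sT(X,Y))=d\alpha(X,Y)\,.
\end{equation}
\end{lemma}

\begin{proof}
We first check that the flow preserves $D$. This is clear for the first two lines of the definition. For sections $X,Y,Y'$ of $V_\la$, the Koszul formula for $g(\nabla_XY,Y')$ involves only $g|_{V_\la}$ and the $\pi_\la$-projections of Lie brackets. So $\pi_\la\nabla_XY$ does not change when $g|_{V_\la}$ is multiplied by a constant, and this is the effect of $\Phi_t$.

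Let $S$ have weight $w$. Its components with respect to the splitting also have weight $w$, so we may assume that $S$ has a single nonzero component. By Lemma~\ref{L.weights}, the indices of this component satisfy $\sum\la_i-\kappa=w$, where $\kappa=0$ if $S$ is of type $(0,r)$. Since $D$ preserves the splitting, $D_XS$ has only this same component. The tensor $DS$ has weight $w$, because $D$ is invariant. If $X\in V_\mu$ with $\mu\neq0$, then $\mu+\sum\la_i-\kappa\neq w$, and Lemma~\ref{L.weights} gives $D_XS=0$. Along the Reeb field we have $D_R=\cL_R+A$ on vector fields, and so
\[
D_RS=\cL_RS-\Big(\sum\la_i-\kappa\Big)S=wS-wS=0\,.
\]
Thus $DS=0$. This applies to the invariant tensors $\alpha,A,\sT,\sK$. It also applies to $g(\pi_\la\cdot,\pi_\la\cdot)$, which has weight $2\la$, and hence $Dg=0$.

The first identity in~\eqref{TK} follows from the definition of $D$, and the third one from $D\alpha=0$. For $X\in V_\mu$ with $\mu\neq0$, the operator $\sK(R,X)$ preserves each $V_\la$, so it vanishes by Lemma~\ref{L.weights}.
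\end{proof}

We lift all these objects to the universal cover $\widetilde M$. Let $G$ be the group of diffeomorphisms of $\widetilde M$ that preserve $\alpha$ and $g$. It is a closed subgroup of the isometry group, it contains the deck transformations, and it preserves $D$. Fix $o\in\widetilde M$ and write $\fm=T_o\widetilde M$ and $a=R_o\in\fm$. The stabilizer $H\subset G$ of $o$ is compact. It acts faithfully and orthogonally on $\fm$, fixing $a$ and commuting with $A$. Let $\fg$ and $\fh$ be the Lie algebras of $G$ and $H$.

\begin{lemma}\label{L.homog}
The group $G$ acts transitively on $\widetilde M$, and $\fg$ is a simple Lie algebra of real rank one.
\end{lemma}

\begin{proof}
The connection $D$ is complete, because it is metric and $M$ is compact. We use the following classical fact~\cite[Vol.~I, Chapter VI, Theorem 7.8]{kn}. On a simply connected manifold with a complete connection whose torsion and curvature are parallel, every linear isomorphism between tangent spaces that preserves the torsion and the curvature is the differential of an affine automorphism. By Lemma~\ref{L.conn}, this applies to the $D$-parallel transport along any path. The resulting automorphism preserves the parallel tensors $\alpha$ and $g$, so it lies in $G$. Hence $G$ is transitive.

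For the same reason, the $G$-orbit of a frame at $o$ is a principal $H$-bundle that is invariant under parallel transport. The group $G$ acts simply transitively on it. The fundamental vector fields and the standard horizontal vector fields of this bundle are $G$-invariant, so they identify $\fg$ with $\fh\oplus\fm$. The structure equations of $D$ give
\begin{equation}\label{brackets}
[b,X]=bX\,,\qquad [X,Y]=-\sT(X,Y)-\sK(X,Y)\,,\qquad b\in\fh\,,\quad X,Y\in\fm\,,
\end{equation}
with $\sT(X,Y)\in\fm$ and $\sK(X,Y)\in\fh$. Since the Reeb orbits are $D$-geodesics, we also have
\begin{equation}\label{flow}
\Phi_t(k\cdot o)=k\exp(ta)\cdot o\,,\qquad k\in G\,.
\end{equation}
By~\eqref{TK} and~\eqref{brackets}, $\ad a$ vanishes on $\fh$ and equals $-A$ on $\fm$. So $\ad a$ is diagonalizable over $\RR$. By Lemma~\ref{L.center} its kernel is $\fg_0=\fh\oplus\RR a$, and its other eigenspaces are the $V_\la\subset\fm$ with $\la\neq0$.

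Let $\cB$ be the Killing form of $\fg$. Two eigenspaces of $\ad a$ are $\cB$-orthogonal unless their eigenvalues add up to zero. For $0\neq b\in\fh$ we have
\[
\cB(a,a)=\tr A^2=:c>0\,,\qquad \cB(a,b)=-\tr(Ab)=0\,,\qquad \cB(b,b)<0\,.
\]
Here we used that $b$ is a nonzero skew-symmetric operator on $\fm$, and that $\ad b$ is skew-symmetric on $\fh$ for an $H$-invariant inner product. Thus $\cB$ is nondegenerate on $\fg_0$, with exactly one positive direction. Moreover, $\cB(a,\cdot)$ vanishes on $\fh$ and equals $c\,\alpha$ on $\fm$. For $X\in V_\la$ and $Y\in V_{-\la}$ with $\la\neq0$, we get from~\eqref{TK} and~\eqref{brackets}
\[
-\la\,\cB(X,Y)=\cB([a,X],Y)=\cB(a,[X,Y])=-c\,d\alpha(X,Y)\,.
\]
As $d\alpha(X,\phi X)=-2\abs{X}^2$, this pairing is nondegenerate. Hence $\cB$ is nondegenerate, and $\fg$ is semisimple.

Since $\ad a$ is diagonalizable over $\RR$, there is a Cartan decomposition $\fg=\fk\oplus\fp$ with $a\in\fp$. An abelian subspace of $\fp$ containing $a$ lies in $\fg_0$, and $\cB$ is positive definite on it, so it equals $\RR a$. Therefore $\fg$ has real rank one. It has exactly one noncompact simple ideal, and this ideal contains $a$. Any other simple ideal $\mathfrak i$ commutes with $a$ and is orthogonal to $a$, so it lies in $\fh$. But then $[\mathfrak i,\fm]\subset\mathfrak i\cap\fm=0$, which is impossible because $\fh$ acts faithfully on $\fm$. So $\fg$ is simple.
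\end{proof}

We can now identify $(M,\alpha)$. Let $N$ be the symmetric space of $\fg$, and let $p\in N$ be the point corresponding to $\fk$. The following facts are standard~\cite{helg}. The space $N$ has negative curvature, its isometry group is $\operatorname{Aut}(\fg)$, and the identity component of this group is transitive on $SN$. The curve $\sigma(t)=e^{t\ad a}p$ is a geodesic, and we scale the metric of $N$ so that $v=\dot\sigma(0)$ is a unit vector. The geodesic flow is then given by $\ell v\mapsto\ell e^{t\ad a}v$ for $\ell\in\operatorname{Aut}(\fg)$.

The group $\Ad(H)$ commutes with the isometries $e^{t\ad a}$. Hence it preserves their unique axis $\sigma$ and acts on it by translations. Being compact, it fixes $v$. We obtain a well defined $G$-equivariant map
\[
\rho:\widetilde M\to SN\,,\qquad \rho(k\cdot o)=\Ad(k)v\,.
\]
The isotropy algebra of $v$ is $\fk\cap\fg_0$. It contains $\fh$ and is orthogonal to $a$, so it equals $\fh$. Thus $\rho$ is an equivariant local diffeomorphism between homogeneous spaces of the identity component of $G$, and hence it is a covering. This identifies $\widetilde M$ with $\widetilde{SN}$, and each deck transformation $k$ of $\widetilde M\to M$ is a lift of the isometry $\Ad(k)$.

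By~\eqref{flow}, $\rho$ maps the Reeb flow to the geodesic flow. The form $\rho^*\alpha_N$ is $G$-invariant, so it descends to $M$. There it is invariant under the flow and takes the value $1$ on $R$. By Lemmas~\ref{L.weights} and~\ref{L.center} it vanishes on $\zeta$, and we conclude that $\rho^*\alpha_N=\alpha$. So $(M,\alpha)$ is algebraic Anosov, and $g$ is locally homogeneous.

\subsection{The proof of the sufficiency part}\label{SS.conv}

A K-contact metric has zero energy, so it is critical. Let us now consider a symmetric space $N$ of negative curvature, with curvature tensor $\mathrm{Rm}$. For $v\in SN$, the operator $Y\mapsto-\mathrm{Rm}(Y,v)v$ is positive definite on $v^\perp$. Let $Q=Q_v$ be its positive square root. It is smooth in $v$ and parallel along geodesics. It has one eigenvalue if $N$ has constant curvature, and two distinct eigenvalues otherwise.

As usual, we identify $\ker\alpha_N$ at $v$ with the pairs $(Y,Y')\in v^\perp\times v^\perp$ of initial data of Jacobi fields. The linearized geodesic flow is given by the equation $Y''=Q^2Y$, and
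\[
d\alpha_N\big((Y,Y'),(Z,Z')\big)=\langle Y',Z\rangle-\langle Y,Z'\rangle\,.
\]
Define a metric $g_0$ and a tensor $\phi$ by $g_0(R,\cdot)=\alpha_N$, $\phi R=0$ and
\begin{equation}\label{model}
g_0\big((Y,Y'),(Z,Z')\big)=\tfrac12\langle QY,Z\rangle+\tfrac12\langle Q^{-1}Y',Z'\rangle\,,\qquad
\phi(Y,Y')=(-Q^{-1}Y',QY)\,.
\end{equation}
They satisfy the conditions of Definition~\ref{defcomp}. Differentiating~\eqref{model} along two Jacobi fields, we find
\[
(\cL_Rg_0)\big((Y,Y'),(Z,Z')\big)=\langle QY',Z\rangle+\langle QY,Z'\rangle\,,\qquad\text{so that}\qquad A(Y,Y')=(Y',Q^2Y)\,.
\]
Thus $A$ sends a Jacobi field to its covariant derivative. This is again a Jacobi field, because $Q$ is parallel. Hence $A$ commutes with the linearized flow, that is, $\cL_RA=0$.

The metric $g_0$ is invariant under all the isometries of $N$. It therefore induces a compatible metric on every algebraic Anosov manifold modeled on $N$, and this metric is critical by Lemma~\ref{L.EL}. The nonzero eigenvalues of $A$ are those of $Q$ and of $-Q$, so
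\[
\abs{\cL_Rg_0}_{g_0}^2=8\tr Q^2=-8\Ric_N(v,v)\,.
\]

\subsection{The set of critical metrics and global minimizers}\label{SS.min}

Let $g$ be any critical metric. By~\eqref{rates}, a nonzero vector $X$ lies in $V_\la$ if and only if $\frac1t\log\abs{d\Phi_t(X)}\to\la$ both as $t\to+\infty$ and as $t\to-\infty$. This condition does not depend on the metric, because $M$ is compact. So all the critical metrics of $(M,\alpha)$ have the same tensor $A$, and hence the same energy density. In particular, if $\alpha$ is K-contact, then every critical metric is K-contact.

The eigenvalues of $A|_\zeta$ are the Lyapunov exponents $\pm\chi_i$, and therefore
\[
E(g)=4\int_M\tr A^2\,\Omega=8\int_M\big(\chi_1^2+\dots+\chi_n^2\big)\,\Omega\,.
\]
By Theorem~\ref{T.inf}, whose proof does not use this section, $g$ is a global minimizer. The next proposition completes the proof of Theorem~\ref{T.main}, since $A$ has as many distinct positive eigenvalues as $Q$.

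\begin{proposition}
Let $(M,\alpha)$ be algebraic Anosov, and let $g_0$ be the metric~\eqref{model}. The critical compatible metrics are exactly the metrics
\begin{equation}\label{family}
\alpha\otimes\alpha+\sum_{\la>0}\Big(c_\la\,g_0|_{V_\la}+c_\la^{-1}\,g_0|_{V_{-\la}}\Big)\,,
\end{equation}
where the $c_\la$ are positive constants.
\end{proposition}

\begin{proof}
The metrics~\eqref{family} are compatible and have the same tensor $A$ as $g_0$, so they are critical. Conversely, let $g$ be critical, and let $D$, $\fg$ and $\fh$ be the objects that Section~\ref{SS.dir} associates with $g_0$. Since $g$ and $g_0$ have the same $A$, the splitting $\bigoplus V_\la$ is $g$-orthogonal and $g(\pi_\la\cdot,\pi_\la\cdot)$ has weight $2\la$. By Lemma~\ref{L.conn}, $g$ is $D$-parallel. In particular, the curvature operators $\sK(X,Y)$ are skew-symmetric for $g$.

Let $\fh'\subset\fh$ be the span of these operators at $o$. The tensor $\sK$ is $H$-invariant, so~\eqref{brackets} shows that $\fh'\oplus\fm$ is an ideal of $\fg$. As $\fg$ is simple, $\fh'=\fh$. Now $\fh$ is the centralizer of $a$ in $\fk$, and the $V_\la$ with $\la\neq0$ are the restricted root spaces. In real rank one, $\fh$ acts irreducibly on each of them. Indeed, the representations that occur are those of
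\begin{itemize}
\item $\mathfrak{so}(n)$ on $\RR^n$;
\item $\mathfrak u(k)$ on $\CC^k$ and on $\RR$;
\item $\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)$ on $\mathbb H^k$ and on $\operatorname{Im}\mathbb H$;
\item $\mathfrak{spin}(7)$ on $\RR^8$ and on $\RR^7$.
\end{itemize}
Two invariant inner products on an irreducible representation are proportional. So $g=c_\la g_0$ on $V_\la$ at $o$, and then everywhere, because both metrics are parallel. Finally, compatibility with $\alpha$ forces $c_\la c_{-\la}=1$.
\end{proof}

\section{Proof of Theorem~\ref{T.inf}}\label{S.inf}

Fix any compatible metric $g$. For $x\in M$, consider the curve
\[
c_x(t):=(\Phi_t^*g)|_{\zeta_x}\in\cZ_x\,.
\]
Pull-back by $d\Phi_s$ is an isometry $\cZ_{\Phi_sx}\to\cZ_x$, and it sends $c_{\Phi_sx}(t)$ to $c_x(t+s)$. In particular,
\begin{equation}\label{speed}
\norm{\dot c_x(t)}=\abs{\cL_Rg}_g(\Phi_tx)\,.
\end{equation}
For $T>0$ put $\delta_T(x):=\dist(c_x(0),c_x(T))$. If $s_1,\dots,s_{2n}$ are the singular values of $d\Phi_T|_{\zeta_x}$ with respect to $g$, then $\delta_T(x)^2=4\sum_i(\log s_i)^2$. By Oseledets' theorem, $\delta_T^2/T^2$ converges almost everywhere to $8\sum_{i=1}^n\chi_i^2$ as $T\to\infty$. By~\eqref{speed} we have $\delta_T/T\leq\max\abs{\cL_Rg}_g$, so dominated convergence gives
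\begin{equation}\label{limit}
\lim_{T\to\infty}\frac1{T^2}\int_M\delta_T^2\,\Omega=8\int_M\big(\chi_1^2+\dots+\chi_n^2\big)\,\Omega\,.
\end{equation}

\subsection{The lower bound}
By~\eqref{speed} and the Cauchy-Schwarz inequality,
\[
\delta_T(x)^2\leq T\int_0^T\abs{\cL_Rg}_g^2(\Phi_tx)\,dt\,.
\]
We integrate over $M$ and use the invariance of $\Omega$ to get $T^{-2}\int_M\delta_T^2\,\Omega\leq E(g)$. So $E(g)$ is at least the right hand side of~\eqref{limit}, which does not depend on $g$.

\subsection{The upper bound}
In view of~\eqref{limit}, it is enough to prove the following.

\begin{lemma}
For every $T>0$ there is a smooth compatible metric $g_T$ such that $\abs{\cL_Rg_T}_{g_T}\leq\delta_T/T$ at every point of $M$.
\end{lemma}

\begin{proof}
We use two standard properties of complete simply connected manifolds of nonpositive curvature, see~\cite{karcher}. First, the function $q\mapsto\frac12\dist(q,c)^2$ is smooth, its gradient is $-\exp_q^{-1}c$, and its Hessian is at least the identity. Second, the map $\exp_q^{-1}$ is $1$-Lipschitz.

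Consider the function
\[
F_x(q):=\frac12\int_0^T\dist\big(q,c_x(t)\big)^2\,dt\,,\qquad q\in\cZ_x\,.
\]
It is proper and satisfies $\Hess F_x\geq T\,I$, so it has a unique critical point $b(x)$. By the implicit function theorem, applied in a local symplectic trivialization of $\zeta$, the section $b$ of $\cZ$ is smooth. Let $g_T$ be the corresponding compatible metric.

Fix $x$ and let $b_s:=(\Phi_s^*g_T)|_{\zeta_x}$. Pulling back by $d\Phi_s$ the equation that defines $b(\Phi_sx)$, we obtain
\[
\int_s^{s+T}\exp_{b_s}^{-1}c_x(t)\,dt=0\qquad\text{for all }s\in\RR\,.
\]
The covariant derivative of this identity at $s=0$ is
\[
\Hess F_x(\dot b_0)=\exp_{b_0}^{-1}c_x(T)-\exp_{b_0}^{-1}c_x(0)\,.
\]
The left hand side has norm at least $T\|\dot b_0\|$, and the right hand side has norm at most $\delta_T(x)$. Since $\|\dot b_0\|=\abs{\cL_Rg_T}_{g_T}(x)$, the lemma follows, and with it Theorem~\ref{T.inf}.
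\end{proof}

\section{Applications}\label{S.appli}

We begin with the relation between energy and entropy. Pesin's formula~\cite{pesin} states that $h_\Omega\Vol(M)=\int_M(\chi_1+\dots+\chi_n)\,\Omega$. Together with Theorem~\ref{T.inf} and the Cauchy-Schwarz inequality, it gives:

\begin{corollary}\label{C.entropy}
Every closed contact manifold $(M,\alpha)$ of dimension $2n+1$ satisfies
\[
\inf_{\Mm(\alpha)}E\geq\frac8n\,h_\Omega^2\Vol(M)\,.
\]
Equality holds if and only if $\chi_1,\dots,\chi_n$ are almost everywhere equal to one and the same constant. The infimum vanishes if and only if $h_\Omega=0$.
\end{corollary}

In particular,~\eqref{hozformula} holds for every ergodic Reeb flow in dimension $3$. In general the answer to~\cite[Question 1.5]{hozo2} is negative, as the next example shows.

\begin{example}
Katok~\cite{katok} constructed a smooth area-preserving diffeomorphism of a closed disc which has a positive Lyapunov exponent almost everywhere and is infinitely tangent to the identity at the boundary. We place it on the disc of radius $\frac12$ and extend it by the identity to a diffeomorphism $f$ of the open unit disc $\mathbb D$. Like every compactly supported area-preserving diffeomorphism of $\mathbb D$, it is the time-one map of a compactly supported Hamiltonian $u(z,\theta)$, $\theta\in\RR/\ZZ$. Let $X_u$ be its vector field, given by $i_{X_u}(dx\wedge dy)=d_zu$, where $z=x+iy$. For a large constant $C>\pi$,
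\[
\alpha=(C+u)\,d\theta+\tfrac12(x\,dy-y\,dx)
\]
is a contact form on $\mathbb D\times\RR/\ZZ$. Its Reeb field is a positive multiple of $\partial_\theta+X_u$, so the return map is $f$. The map
\[
(z,\theta)\mapsto e^{2\pi i\theta}\Big(z,\sqrt{C/\pi-\abs{z}^2}\Big)
\]
embeds this solid torus in the sphere of radius $\sqrt{C/\pi}$ in $\CC^2$. It pulls the standard contact form back to $\alpha-u\,d\theta$, so $\alpha$ extends to $\mathbb S^3$ by the standard form. The exponent $\chi_1$ is positive almost everywhere on the suspension of Katok's disc. It vanishes on the open set where the flow is the Hopf flow. By Corollary~\ref{C.entropy}, $\inf E>8h_\Omega^2\Vol(\mathbb S^3)$.
\end{example}

Next we fix only the contact structure. When $\alpha$ is multiplied by a constant $c>0$ and $\phi$ is kept fixed, the energy is multiplied by $c^{n-1}$. So the scale invariant functional is
\[
\widehat E(\alpha,g):=\Vol(M)^{\frac{1-n}{1+n}}\,E(g)\,,
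\]
which equals $E$ in dimension $3$. The generalized Chern-Hamilton conjecture~\cite{hozo} asserted, for $n=1$, that it attains its minimum. Hozoori observed in~\cite{hozo2} that~\eqref{hozformula}, if true in general, would force the infimum to be zero. Theorem~\ref{T.inf} gives this conclusion unconditionally.

\begin{corollary}
Let $(M,\zeta)$ be a closed coorientable contact manifold of dimension at least $3$. The infimum of $\widehat E$, over all the contact forms defining $\zeta$ and all their compatible metrics, is zero. It is attained if and only if $\zeta$ is defined by a K-contact form.
\end{corollary}

\begin{proof}
Let $\Gamma(\alpha)$ be the larger of the two growth rates $\lim_{k\to\infty}\frac1k\log\norm{d\Phi_{\pm k}}_\infty$. Abbondandolo, Alves, Sa\u{g}lam and Schlenk~\cite[Section 1.4]{aass} proved that $\Vol(M)^{1/(n+1)}\,\Gamma(\alpha)$ takes arbitrarily small values among the contact forms defining $\zeta$. Since $\chi_i\leq\Gamma(\alpha)$, Theorem~\ref{T.inf} gives
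\[
\inf_{g\in\Mm(\alpha)}\widehat E(\alpha,g)\leq8n\Vol(M)^{\frac2{n+1}}\,\Gamma(\alpha)^2\,.
\]
So the infimum is zero. Finally, $\widehat E(\alpha,g)=0$ if and only if $g$ is K-contact.
\end{proof}

We finish by extending to all dimensions two obstructions that were found in~\cite{mps} for $n=1$.

\begin{corollary}
No contact form on the torus $\TT^{2n+1}$ admits a critical compatible metric.
\end{corollary}

\begin{proof}
For $n=1$ this is proved in~\cite{mps}. For $n\geq2$, the universal cover of an algebraic Anosov manifold is $\mathbb S^n\times\RR^{n+1}$, which is not contractible. So by Theorem~\ref{T.main} a critical metric on the torus would be K-contact. This is known to be impossible~\cite{itoh}, and we recall why. A harmonic $1$-form $\eta$ is invariant under the Killing field $R$, so $\eta(R)$ is constant. This constant is zero, because $\eta(R)\,\alpha\wedge(d\alpha)^n=\eta\wedge(d\alpha)^n$ is exact. Hence the wedge product of any $2n+1$ harmonic $1$-forms vanishes, which contradicts the ring structure of $H^*(\TT^{2n+1};\RR)$.
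\end{proof}

\begin{corollary}
Let $(M,\zeta)$ be a closed contact manifold that is overtwisted in the sense of~\cite{bem}. Then no contact form defining $\zeta$ admits a critical compatible metric.
\end{corollary}

\begin{proof}
An overtwisted contact manifold contains a plastikstufe~\cite{bem}, so each of its Reeb flows has a contractible closed orbit~\cite{hofer,ah}. An algebraic Anosov flow has no such orbit, since it would give a closed geodesic in $N$.

Suppose now that $\alpha$ is K-contact. The closure of the Reeb flow in the isometry group is a torus that preserves $\alpha$. Choose a vector field $R'$ close to $R$ that generates a circle in this torus. Then $R'$ is the Reeb field of $\alpha/\alpha(R')$, so $(M,\zeta)$ is a prequantization of a symplectic orbifold. Such manifolds are strongly symplectically fillable~\cite[Proposition 4.4]{np}, and fillable contact manifolds are not overtwisted~\cite{ssz}. Both alternatives of Theorem~\ref{T.main} are thus excluded.
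\end{proof}

\end{document}
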